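\documentclass[10pt,aps,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{braket}
\usepackage{hyperref}
\newcommand{\sn}[1]{\|#1\|_{s}}
\newcommand{\Si}{\mathrm{Si}}
\newcommand{\EOF}{\mathrm{EOF}}
\begin{document}
\title{Optimal bounds on NSI effects on tripartite entanglement in neutrino oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest change that non-standard interactions (NSI) can cause in the tripartite entanglement of formation (EOF), concurrence and negativity of an oscillating neutrino. The results hold to all orders, for complex NSI and for any energy, CP phase and density profile. They depend on one number, the NSI strength $\Theta$ integrated along the baseline. Until they saturate, the largest shifts are exactly $\sin\Theta\sqrt{4-3\sin^2\Theta}$ for concurrence and $[\sin\Theta\cos^3\Theta\,(1+\sin^2\Theta)/4]^{1/3}$ for negativity. For EOF we also obtain the exact shift, whose initial slope is $2.228$. Negativity thus follows a cube-root law, while the other two measures respond linearly. Its largest shift exceeds that of concurrence precisely when $\Theta<0.179$. For fixed oscillation parameters, we give an explicit range of flavor compositions that constant NSI are guaranteed to reach. We extend the bounds to energy-averaged mixed states and apply them to Daya Bay, JUNO, KamLAND, T2K, MINOS and DUNE.
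\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Flavor oscillations require neutrino masses and therefore physics outside the standard model. The same physics may couple neutrinos to matter in new ways. Such non-standard interactions (NSI) would distort the standard oscillation (SO) pattern at reactor and accelerator experiments, and global fits still leave room for them \cite{Coloma}.

A propagating neutrino can be viewed as one excitation shared by three flavor modes, and hence as an entangled state of three qubits \cite{Blasone}. Common measures of this entanglement are the entanglement of formation (EOF) and concurrence in their tripartite forms \cite{Guo}, and the tripartite negativity \cite{Vidal,Sabin}. All three are functions of the oscillation probabilities \cite{Li}.

Konwar and Yadav \cite{KY} computed the NSI shifts of these measures for six experiments. They found the largest effects at DUNE. They also found that negativity responds least at reactors, but more strongly than concurrence at accelerators for moderate and high energies. Their calculation used constant density, no CP phase, and real NSI parameters at the upper ends of their ranges. Later studies have considered complex off-diagonal couplings \cite{Konwar}, the effect of $\epsilon_{ee}$ on global entanglement \cite{Nambiar}, and speed limits for bipartite entanglement with NSI \cite{Jha}. These works evaluate chosen parameter points or vary one coupling at a time. The measures are not monotonic in the couplings, so such calculations do not determine the largest possible effect.

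Here we solve that maximization problem for all three measures. We find the exact largest shift at a given NSI strength, together with the states and couplings that produce it. The solution also gives an analytic reason for the different behavior of negativity at reactors and accelerators.

Our starting point is the Mandelstam--Tamm bound, in Pfeifer's form for comparing two evolutions \cite{MT,Pfeifer}. Maximizing the rate of change of entanglement at a fixed value of entanglement is an idea of D\"ur \emph{et al.} \cite{Dur}. Distributions with one large and several equal entries are known to be extremal in related problems for a single entropy \cite{Bravyi,Reeb}, and general multipartite continuity bounds are given in Refs.~\cite{Shirokov,Vairogs}. To our knowledge, the exact bounds for the three tripartite measures and the guaranteed range for constant NSI are new.

Section~\ref{sec2} determines which flavor compositions NSI can produce. Section~\ref{sec3} derives the bounds on each measure. Section~\ref{sec4} applies them to the experiments, and Section~\ref{sec5} concludes.

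\section{Formalism}\label{sec2}

A neutrino produced with flavor $\alpha$ evolves in the flavor basis according to
\begin{align}
i\frac{d\psi}{dx}&=[\mathcal H_0(x)+V(x)]\psi,\qquad V=A(x)\,\epsilon(x),\\
\mathcal H_0&=\frac{U\,{\rm diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger}{2E}+{\rm diag}(A,0,0).
\end{align}
Here $U$ is the mixing matrix, $A=\sqrt2G_FN_e$ is the matter potential, and $\epsilon$ is an arbitrary Hermitian matrix of neutral-current NSI parameters. For antineutrinos, $A$ changes sign and $U$ and $\epsilon$ are conjugated. The probabilities at the detector are $P_\beta=|\psi_\beta(L)|^2$. We suppress the initial flavor and mark SO quantities by the index $0$.

Multiples of the identity do not affect oscillations. We therefore measure a Hermitian matrix by half the spread of its eigenvalues, $\sn X=(\lambda_{\max}-\lambda_{\min})/2$. This is a unitarily invariant seminorm. The \emph{strength} of the NSI is
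\begin{equation}
\Theta=\int_0^L|A(x)|\,\sn{\epsilon(x)}\,dx .
\end{equation}
A single off-diagonal coupling has $\sn\epsilon=|\epsilon_{\beta\gamma}|$. In general, comparison with the Frobenius norm of the traceless part gives
\begin{equation}\label{frob}
\sn\epsilon^2\le\sum_{\beta<\gamma}\Big[|\epsilon_{\beta\gamma}|^2+\tfrac16(\epsilon_{\beta\beta}-\epsilon_{\gamma\gamma})^2\Big].
\end{equation}

The vector $(\sqrt{P_e},\sqrt{P_\mu},\sqrt{P_\tau})$ lies in an octant of the unit sphere. Distances and gradients will refer to this sphere, so that \cite{Wootters}
\begin{equation}
d(P,Q)=\arccos\sum_\beta\sqrt{P_\beta Q_\beta}.
\end{equation}
We write $\Si(b)=\int_0^b(\sin y/y)\,dy$.

\medskip
\noindent\textbf{Result 1.} \emph{Fix $\mathcal H_0$ and the initial flavor, and consider NSI of strength at most $\Theta$.}

\emph{(i) All such NSI give $d(P,P^0)\le\Theta$.}

\emph{(ii) Every $P$ with $d(P,P^0)\le\Theta$ is produced by such an NSI, if $\epsilon$ may depend on position.}

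\emph{(iii) Let the density be constant, let $w=L\sn{\mathcal H_0}$, and suppose $w+\Theta<\pi$. Then a constant $\epsilon$ suffices for every $P$ with}
\begin{equation}\label{r}
d(P,P^0)\le r\equiv\Si(w+\Theta)-\Si(w).
\end{equation}

Part (i) follows from Pfeifer's argument \cite{Pfeifer}. Let $S(x)$ be the full evolution operator. The state $\chi=S^\dagger\psi^0$ obeys $i\chi'=-S^\dagger VS\chi$. Its Fubini--Study speed is the standard deviation of $V$ in $\psi^0$, which is at most $\sn V$. Hence $\arccos|\langle\psi|\psi^0\rangle|\le\Theta$ at the detector. Since $|\langle\psi|\psi^0\rangle|\le\sum_\beta(P_\beta P^0_\beta)^{1/2}$, part (i) follows.

For part (ii), put $\theta=d(P,P^0)$ and take the vector with moduli $\sqrt{P_\beta}$ and the phases of $\psi^0=\psi^0(L)$. It equals $\cos\theta\,\psi^0+\sin\theta\,\xi$, with a unit vector $\xi\perp\psi^0$. It is therefore $e^{-i\theta Y}\psi^0$, where
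\begin{equation}
Y=i\ket\xi\!\bra{\psi^0}-i\ket{\psi^0}\!\bra\xi,\qquad\sn Y=1 .
\end{equation}
Let $S_0(L,x)$ be the SO propagator from $x$ to $L$. The choice
\begin{equation}
V(x)=\frac{\theta\,|A(x)|}{\int_0^L|A|\,dx'}\;S_0(L,x)^\dagger\,Y\,S_0(L,x)
\end{equation}
has strength $\theta$ and gives $S(L)=e^{-i\theta Y}S_0(L,0)$, as required.

For part (iii), we construct Hermitian matrices $Z(\sigma)$ with $Z(0)=L\mathcal H_0$ and
\begin{equation}\label{Z}
e^{-iZ(\sigma)}=e^{-i\sigma Y}e^{-iL\mathcal H_0}.
\end{equation}
Differentiation shows that this holds if $\int_0^1e^{-isZ}\dot Ze^{isZ}ds=Y$. In an eigenbasis of $Z$ with eigenvalues $z_j$, the condition reads
\begin{equation}\label{ode}
\dot Z_{jl}=e^{iy}q(y)\,Y_{jl},\quad q(y)=\frac{y}{\sin y},\quad y=\frac{z_j-z_l}2 .
\end{equation}
This is a smooth differential equation as long as $\sn Z<\pi$, and it conserves ${\rm Tr}\,Z$.

We bound $\dot Z$ by the Fourier method for matrix multipliers \cite{BDM}. Put $b(\sigma)=w+\int_0^\sigma\sn{\dot Z}\,d\sigma'$, so that $|y|\le\sn Z\le b$. For $b<\pi$, expand $q(y)=\sum_kq_ke^{i\pi ky/b}$ on $[-b,b]$. The series converges absolutely, $q_0>0$, and for $k\ge1$
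\begin{equation}
q_{k}=q_{-k}=-\frac1{\pi k}\int_0^bq'(y)\sin\frac{\pi ky}b\,dy .
\end{equation}
The function $q'$ is positive and increasing, so the integral has the sign of its last half-wave. Thus $(-1)^kq_k\ge0$, and setting $y=b$ gives $\sum_k|q_k|=q(b)$. Equation~\eqref{ode} becomes
\begin{equation}
\dot Z=\sum_kq_k\,e^{it_kZ}Ye^{-it_kZ},\qquad t_k=\frac{1+\pi k/b}{2}.
\end{equation}
It follows that $\dot b\le b/\sin b$, and so $\Si(b)-\Si(w)\le\sigma$. For $\sigma\le r$ we therefore have $b\le w+\Theta<\pi$, and the solution exists throughout this interval. By Eq.~\eqref{Z}, the constant matrix $V=[Z(\theta)-Z(0)]/L$ produces $P$. Its strength is at most $b(\theta)-w\le\Theta$. This proves Result 1.

The initial slope $r/\Theta\to\sin w/w$ cannot be improved in general. If the initial flavor and a second flavor are the extreme eigenstates of $\mathcal H_0$, their transition amplitude is at most $\Theta\sin w/w$ to first order.

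\section{Tripartite Entanglement Measures}\label{sec3}

In terms of flavor modes, the state is $\psi_e\ket{100}+\psi_\mu\ket{010}+\psi_\tau\ket{001}$. The reduced state of mode $\beta$ has eigenvalues $P_\beta$ and $1-P_\beta$. With $h$ the binary entropy in bits, the three measures are\footnote{The probability formula for $N$ in the arXiv version of Ref.~\cite{KY} has a factor $\sqrt{P_e}$ in place of $\sqrt{P_e+P_\tau}$. We use the symmetric expression that follows from the definition given there.}
\begin{align}
\EOF&=\tfrac12\sum_\beta h(P_\beta),\\
C&=\Big[2\sum_\beta P_\beta(1-P_\beta)\Big]^{1/2},\\
N&=\Big[\prod_\beta P_\beta(1-P_\beta)\Big]^{1/6}.
\end{align}
For each measure $M$, let $\omega_M(\Theta)$ be the largest value of $|M-M^0|$ over all SO Hamiltonians and all NSI of strength at most $\Theta$.

The extremal states will lie on the symmetric path
\begin{equation}\label{path}
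P(u)=\big(\cos^2u,\tfrac12\sin^2u,\tfrac12\sin^2u\big),\quad0\le u\le\tfrac\pi2,
\end{equation}
up to a permutation of flavors. This great circle starts at a pure flavor. It passes through the W state, where all three measures are largest, at $u_W=\arcsin\sqrt{2/3}$. It ends at $(0,\frac12,\frac12)$. By symmetry, the gradient of each measure is tangent to the path.

Any two points of the path can be realized with constant Hamiltonians. Let $\xi$ be the equal superposition of the two flavors other than $\alpha$, and let $X=\ket{\nu_\alpha}\!\bra\xi+\ket\xi\!\bra{\nu_\alpha}$. Then
\begin{equation}\label{sat}
L\mathcal H_0=u_0X,\qquad LV=(u-u_0)X
\end{equation}
gives $P^0=P(u_0)$ and $P=P(u)$, with strength $|u-u_0|$. Any Hermitian $\mathcal H_0$ corresponds, up to a multiple of the identity, to some choice of masses and mixings.

\medskip
\emph{Entanglement of Formation and Concurrence}: On the path, the two measures are
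\begin{align}
m_E(u)&=\tfrac12h(\sin^2u)+h(\tfrac12\sin^2u),\\
m_C(u)&=\sin u\,\sqrt{4-3\sin^2u}.
\end{align}
Both increase strictly on $[0,u_W]$.

\medskip
\noindent\textbf{Result 2.} \emph{Let $M$ be EOF or $C$, and let $m$ be the corresponding function. Write the SO value as $M^0=m(u_0)$ with $u_0\in[0,u_W]$. All NSI of strength at most $\Theta$ obey}
\begin{equation}\label{env}
m\big(\max\{u_0-\Theta,0\}\big)\le M\le m\big(\min\{u_0+\Theta,u_W\}\big).
\end{equation}
\emph{Both limits are attained for every $u_0$ and $\Theta$. For $\Theta\le u_W$,}
\begin{align}
\omega_C(\Theta)&=\sin\Theta\sqrt{4-3\sin^2\Theta},\label{wC}\\
\omega_{\EOF}(\Theta)&=\max_{0\le u\le u_W-\Theta}[m_E(u+\Theta)-m_E(u)].\label{wE}
\end{align}
\emph{Moreover, $\omega_{\EOF}\le\kappa\Theta$ with the optimal constant $\kappa=\max m_E'\simeq2.228$.}

\medskip
The main step is to show that, at each value of $M$, the gradient is largest on the segment $0\le u\le u_W$. Both measures are increasing functions of a sum $\Sigma=\sum_j\varphi(P_j)$, where $\varphi$ is $P(1-P)$ or the binary entropy in nats. Put $g=\varphi'$, $g_j=g(P_j)$ and $\bar g=\sum_jP_jg_j$. For any sum of this form,
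\begin{equation}\label{grad}
|\nabla\Sigma|^2=4G,\qquad G=\sum_jP_jg_j^2-\bar g^2 .
\end{equation}
In both cases $g$ decreases strictly, so $k=-Pg'(P)$ can be regarded as a function of $g$. Explicitly,
\begin{equation}
k(g)=1-g\quad(C),\qquad k(g)=1+e^{-g}\quad(\EOF).
\end{equation}
Both functions are convex and decreasing.

A level set with $\Sigma>0$ is compact and avoids the pure flavors. The function $G$ is continuous on it, because $Pg^2\to0$ as $P\to0$. Take a point where $G$ is largest, label it so that $P_1\ge P_2\ge P_3$, and suppose that $P_2>P_3$.

Move a small amount of probability from $P_2$ to $P_3$. This raises $\Sigma$, by strict concavity. Restore $\Sigma$ by moving probability from $P_2$ to $P_1$. This defines a curve in the level set, along which $P_1>P_2>P_3>0$ after the starting point. There $g_1<g_2<g_3$, and the tangent is a positive multiple of
\begin{equation}\label{tan}
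(g_3-g_2,\;g_1-g_3,\;g_2-g_1).
\end{equation}
Differentiating Eq.~\eqref{grad} gives $\partial G/\partial P_j=\Phi(g_j)$, where at fixed $\bar g$
\begin{equation}
\Phi(g)=g^2-2\bar gg-2(g-\bar g)k(g).
\end{equation}
The derivative of $G$ along Eq.~\eqref{tan} is $(g_3-g_2)(g_3-g_1)(g_2-g_1)$ times the divided difference $\Phi[g_1,g_2,g_3]$. By the product rule for divided differences,
\begin{align}
\Phi[g_1,g_2,g_3]={}&1+2(\bar g-g_1)\,k[g_1,g_2,g_3]\nonumber\\
&-2k[g_2,g_3].
\end{align}
This exceeds $1$, because $\bar g\ge g_1$ and $k$ is convex and decreasing. Hence $G$ increases along the curve, which is a contradiction. The maximum therefore has $P_1\ge P_2=P_3$, and
\begin{equation}\label{steep}
|\nabla M|\le m'(u)\quad\text{wherever}\quad M=m(u).
\end{equation}

Thus $m^{-1}(M)$ has gradient at most $1$ in the open octant, away from the W state. Integrating along a geodesic, and using continuity at the boundary and at the W state, gives
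\begin{equation}\label{inv}
|m^{-1}(M)-m^{-1}(M^0)|\le d(P,P^0)\le\Theta .
\end{equation}
This is Eq.~\eqref{env}, and Eq.~\eqref{sat} attains both limits. Maximizing over $u_0$ gives Eq.~\eqref{wE} and its analogue for $C$.

With $t=\sin^2u$, we have $m_C'^2=(1-t)(4-6t)^2/(4-3t)$, which decreases on $[0,2/3]$. So $m_C$ is concave and its largest increment starts at $u=0$. This proves Eq.~\eqref{wC}. For EOF,
\begin{equation}
m_E'=\frac{\sqrt{t(1-t)}}{\ln2}\,\ell(t),\qquad\ell(t)=\ln\frac{(1-t)(2-t)}{t^2}.
\end{equation}
The derivative of $m_E'$ has the sign of $(1-2t)\ell+2t/(2-t)-4$. This expression decreases on $(0,1/2]$, since there $\ell\ge\ln3$ and $\ell'<0$. It is negative on $[1/2,2/3]$. Hence $m_E'$ has a single peak, at $t\simeq0.1086$, with height $\kappa\simeq2.228$. This completes the proof.

\medskip
\emph{Negativity}: For this measure the extremal states lie at the other end of the path. Put $v=\pi/2-u$ and $v_W=\arcsin\sqrt{1/3}\simeq0.615$. On the path, $N$ equals $m_N(v)=f(v)^{1/3}$, where
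\begin{equation}
f(v)=\tfrac14\sin v\,\cos^3v\,(1+\sin^2v).
\end{equation}

\noindent\textbf{Result 3.} \emph{For $\Theta\le v_W$,}
\begin{equation}\label{wN}
\omega_N(\Theta)=\Big[\tfrac14\sin\Theta\cos^3\Theta\,(1+\sin^2\Theta)\Big]^{1/3}.
\end{equation}
\emph{For larger $\Theta$, $\omega_N=\sqrt2/3$. In addition, all NSI of strength at most $\Theta$ obey}
\begin{equation}\label{cube}
|N^3-(N^0)^3|\le\Theta/4 .
\end{equation}

We first find the gradient of $F=N^3$. Define $z=\prod_jP_j$ and $D=\prod_j(1-P_j)$, so that $F^2=zD$. Apply Eq.~\eqref{grad} to $\varphi=\ln[P(1-P)]$, for which $\Sigma=2\ln F$ and $|\nabla F|^2=F^2G$. With $y_j=1/(1-P_j)$,
\begin{equation}
\bar g=6-\sum_jy_j,\quad\sum_jP_jg_j^2=\sum_j\Big(\frac1{P_j}-3y_j+y_j^2\Big).
\end{equation}
Normalization gives $\sum_j1/P_j=1+D/z$, $\sum_jy_j=(1+D+z)/D$ and $\sum_{j<l}y_jy_l=2/D$. Substitution yields $G=D/z+(5+9z)/D-26$, and hence
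\begin{equation}\label{gradF}
|\nabla F|^2=\frac{F^4}{z^2}+5z+9z^2-26F^2 .
\end{equation}

At fixed $F>0$ this is convex in $z$, so it is largest at an extreme value of $z$. Where the three probabilities are distinct, $(z,D)$ are local coordinates, and $z$ can be varied in both directions at fixed $F$. The extremes therefore lie on the symmetric path. There, with $t=\sin^2v$ now denoting the probability of the distinguished flavor,
\begin{equation}
4f'(v)=(1-t)(1-3t)(1+2t).
\end{equation}
Each level of $F$ below the maximum meets the path once with $t<1/3$ and once with $t>1/3$.

On $[0,1/3]$, $4f'$ decreases from $1$ to $0$, so $f$ is concave on $[0,v_W]$. On $[1/3,1]$, $4|f'|$ peaks at $t=(5+\sqrt{61})/18$ with value $0.793<4/5$. Hence $|\nabla F|\le1/4$ everywhere, which proves Eq.~\eqref{cube}.

At $t=1/12$ we have $4f'=77/96>4/5$ and $f^2>1/216$. For all levels with $N\le1/\sqrt6$, the branch $t<1/3$ is therefore the steeper one. Let $m_N^{-1}$ be the inverse of $m_N$ on $[0,v_W]$. As in Eq.~\eqref{inv},
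\begin{equation}\label{low}
m_N^{-1}\big(\min\{N,1/\sqrt6\}\big)\ \text{ is 1-Lipschitz for }d .
\end{equation}

Now take two distributions with $d(P,Q)\le\Theta\le v_W$ and $N(Q)\ge N(P)$. Put $n=m_N(\Theta)$. We show that $N(Q)\le N(P)+n$ in three cases.

(a) Suppose $N(Q)\le1/\sqrt6$. By Eq.~\eqref{low}, $F(P)$ and $F(Q)$ are values of $f$ at points at most $\Theta$ apart. Concavity and $f(0)=0$ give $F(Q)\le F(P)+n^3$. Taking cube roots gives the claim.

(b) Suppose $N(Q)>1/\sqrt6$ and $n\le1/3$. Concavity and $f(v_W)/v_W>1/6$ give $\Theta\le6n^3$. Then
\begin{equation}
N(Q)-N(P)\le\frac{F(Q)-F(P)}{N(Q)^2}\le\frac32\Theta\le9n^3\le n .
\end{equation}

(c) Suppose $n>1/3$. Let $\sin^2a$ be the smallest entry of $P$, so that $a\le v_W$. Every $P_j(1-P_j)$ is at least $\sin^2a\cos^2a$. Hence $N(P)\ge\frac12\sin2a\ge\frac34a$. The same flavor has probability $\sin^2a'$ in $Q$, with $a'\le a+\Theta$. Since $\ln[P(1-P)]$ is concave, $F(Q)$ can only increase if the other two probabilities are made equal. So $F(Q)\le f(a')$. As $f$ increases on $[0,\Theta]$ and $f'\le1/4$,
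\begin{align}
F(Q)&\le n^3+\frac a4\le n^3+\frac{N(P)}3\nonumber\\
&\le n^3+3n^2N(P)\le[n+N(P)]^3 .
\end{align}

This proves the upper bound in Eq.~\eqref{wN}. It is attained by Eq.~\eqref{sat} with $u_0=\pi/2$ and $u=\pi/2-\Theta$. At $\Theta=v_W$ the shift equals the full range of $N$, which completes the proof.

\medskip
\emph{Mixed states}: Finite resolution replaces $\psi$ by an average $\rho$ over energies or trajectories. Let $\rho^0$ be the same average for SO, and let the NSI strength be at most $\Theta$ for each member. By joint concavity of the root fidelity, the Bures angle between $\rho$ and $\rho^0$ is at most $\Theta$. The averaged probabilities then obey $d\le\Theta$, so the upper bounds above also apply to measures computed from binned probabilities.

The entanglement of $\rho$ itself can be bounded as well. For EOF and $C$ we use the convex roof, which is the smallest average over pure-state decompositions. For $N$ we use the partial transposes.

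\medskip
\noindent\textbf{Result 4.} \emph{For such mixed states,}
\begin{gather}
|\Delta C|\le\frac{7\,\Theta}{2\sqrt3},\qquad|\Delta\EOF|\le2.62\,\Theta,\\
|\Delta N|\le\Big(\frac{\Theta}{2\sqrt3}\Big)^{1/3}.
\end{gather}

For the convex roofs we use purifications, as in Ref.~\cite{Nielsen}. An optimal decomposition of either state defines a purification. By Uhlmann's theorem \cite{Uhlmann}, the other state has a purification within angle $\Theta$, and this defines a decomposition of it. It thus suffices to bound the gradient of $\hat M=\sum_ip_iM(P^{(i)})$ on the unit sphere with coordinates $(p_iP^{(i)}_\beta)^{1/2}$. That gradient is
\begin{equation}
|\nabla\hat M|^2=\sum_ip_i\big(|\nabla M_i|^2+4M_i^2\big)-4\hat M^2 .
\end{equation}
For EOF, the variance is at most a quarter of the squared range. Hence $|\nabla\hat M|^2\le\kappa^2+m_E(u_W)^2<2.62^2$. For concurrence, Eq.~\eqref{steep} with $C^2=t(4-3t)$ gives
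\begin{equation}
|\nabla C|^2+4C^2\le4+\frac{12t(1-t)}{4-3t}\le4+\frac{2C}{\sqrt3}.
\end{equation}
The last step is the arithmetic--geometric mean inequality for $3t$, $6(1-t)$ and $6(1-t)$. Therefore $|\nabla\hat C|^2\le4+2\hat C/\sqrt3-4\hat C^2\le49/12$.

For negativity, the partial transpose on mode $\beta$ has at most one negative eigenvalue, of modulus $N_\beta=(\sum_{\gamma\ne\beta}|\rho_{\beta\gamma}|^2)^{1/2}$. Thus $2N_\beta$ is the maximum of ${\rm Tr}\,\rho X$ over $X=\ket{\nu_\beta}\!\bra\xi+\ket\xi\!\bra{\nu_\beta}$ with unit $\xi\perp\nu_\beta$. The measurement $(1\pm X)/2$ cannot increase the Bures angle. So each angle $\phi_\beta=\arcsin2N_\beta$ changes by at most $2\Theta$.

Now $8N^3=\prod_\beta\sin\phi_\beta$. Its partial derivatives are nonnegative, and their sum is
\begin{align}
&\cos\phi_e\sin\phi_\mu\sin\phi_\tau+\sin\phi_e\sin(\phi_\mu+\phi_\tau)\nonumber\\
&\qquad\le\sqrt{s^2+4s(1-s)}\le2/\sqrt3,
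\end{align}
where $s=\sin^2[(\phi_\mu+\phi_\tau)/2]$. Hence $|\Delta N^3|\le\Theta/(2\sqrt3)$, and the last bound follows.

We do not claim that these three constants are optimal. The pure-state examples show that they are too large by at most $1.1\%$, $18\%$ and $5\%$ for $C$, EOF and $N$, respectively.

\section{Results and Discussion}\label{sec4}

We consider the six setups of Ref.~\cite{KY}. We take $|A|=5.4\times10^{-4}$ km$^{-1}$, corresponding to a density of $2.8$ g/cm$^3$, and $\Delta m^2_{31}=2.56\times10^{-3}$ eV$^2$ with normal ordering. Table~\ref{tab} lists the bounds for $\sn\epsilon\le0.1$. This is an illustrative value, and other limits can be inserted through Eq.~\eqref{frob}. Each entry is a direct evaluation of the formulas above. The last column uses
\begin{equation}
\frac r\Theta\ge\frac{\sin(w+\Theta)}{w+\Theta},\qquad w\le\frac{\Delta m_{31}^2L}{4E}+\frac{|A|L}2 .
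\end{equation}

\begin{table*}[t]
\caption{Bounds on the NSI shifts of the pure-state measures for $\sn\epsilon\le0.1$, rounded to two figures. They hold for all energies, mixing parameters and phases. The last column is a lower bound, at the stated energy, on the fraction of the radius $\Theta$ that constant NSI reach in every direction.}
\label{tab}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Experiment & $L$ (km) & $\Theta$ & EOF: $\kappa\Theta$ & $\omega_C$ & $\omega_N$ & $r/\Theta$\\
\hline\hline
Daya Bay & 2 & $1.1\times10^{-4}$ & $2.4\times10^{-4}$ & $2.2\times10^{-4}$ & 0.030 & 0.61 (4 MeV)\\ \hline
JUNO & 53 & $2.9\times10^{-3}$ & $6.4\times10^{-3}$ & $5.7\times10^{-3}$ & 0.089 & --\\ \hline
KamLAND & 180 & $9.7\times10^{-3}$ & 0.022 & 0.019 & 0.13 & --\\ \hline
T2K & 295 & 0.016 & 0.035 & 0.032 & 0.16 & 0.58 (0.6 GeV)\\ \hline
MINOS & 735 & 0.040 & 0.088 & 0.079 & 0.21 & 0.83 (3 GeV)\\ \hline
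DUNE & 1300 & 0.070 & 0.16 & 0.14 & 0.26 & 0.52 (3 GeV), 0.88 (10 GeV)\\ \hline
\end{tabular}
\end{table*}

For weak NSI, the largest shifts behave as
\begin{equation}
\omega_N\simeq(\Theta/4)^{1/3},\quad\omega_{\EOF}\simeq\kappa\Theta,\quad\omega_C\simeq2\Theta .
\end{equation}
The different exponent of negativity is independent of how the measures are normalized. With the usual normalizations,
\begin{equation}\label{rank}
\omega_N>\omega_{\EOF}>\omega_C\qquad(0<\Theta\le0.14).
\end{equation}
The first inequality holds because $m_N$ is concave and $m_N(0.14)\simeq0.326>0.14\kappa$. For the second, $m_E'$ exceeds $2$ at $u=0.22$ and $u=0.47$, and hence between them. This gives $\omega_{\EOF}>2\Theta>\omega_C$ up to $\Theta=0.25$.

The ranking changes for stronger NSI. With $t=\sin^2\Theta\le1/3$, the condition $\omega_N>\omega_C$ reads
\begin{equation}
(1-t)^3(1+t)^2>16t^2(4-3t)^3 .
\end{equation}
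The left side decreases and the right side increases, and beyond $t=1/3$ only $\omega_C$ continues to grow. There is thus a single crossover, at $\Theta\simeq0.179$. At DUNE this corresponds to $\sn\epsilon\simeq0.26$.

Whether a given experiment approaches $\omega_N$ depends on its SO state. On the symmetric path, with probabilities $(t,\frac{1-t}2,\frac{1-t}2)$, the gradients of $N$ and $C$ are parallel. The first-order shifts caused by any NSI therefore satisfy
\begin{equation}\label{ratio}
\delta N=\frac NC\left[1+\frac{1-t}{6t(1+t)}\right]\delta C .
\end{equation}
Here $N/C\le1/\sqrt6$, by the arithmetic--geometric mean inequality.

In reactor experiments, nearly maximal $\theta_{23}$ makes the two appearance probabilities comparable. If they are equal, $t$ is the survival probability. For $t\ge0.1$, the coefficient in Eq.~\eqref{ratio} is below $0.97$, so negativity responds less than concurrence for every flavor structure of the NSI. The values of $\omega_N$ in Table~\ref{tab} are then far from attained. A more useful bound is $|\Delta N|\le\Theta/[4(N^0)^2]$, which follows from Eq.~\eqref{cube}.

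In accelerator experiments, the $\nu_e$ appearance probability is small. At energies where the $\nu_\mu$ and $\nu_\tau$ probabilities are equal, it plays the role of $t$. The coefficient in Eq.~\eqref{ratio} is then about $1.5$ at $t=0.05$ and $5$ at $t=0.01$, and it diverges as $t^{-5/6}$. The two idealized cases reproduce the opposite orderings of $N$ and $C$ reported in Ref.~\cite{KY}.

The bounds are also informative for the measured oscillation parameters and constant NSI. As $E\to\infty$, a $\nu_\mu$ beam with only $\epsilon_{\mu\tau}\ne0$ has $C^0=0$ and $C=\sin2\Theta$. For the DUNE value in Table~\ref{tab}, this is more than $99.9\%$ of $\omega_C$.

At finite energy, Result 1 encloses the reachable values of each measure between its ranges on two discs around $P^0$, of radii $r$ and $\Theta$. At DUNE with $E=10$ GeV, the radii differ by less than $12\%$. For example, let $\sin^2a$ be the smallest SO probability. No NSI with $\Theta<a$ can make the negativity vanish, while some constant NSI does so as soon as $r\ge a$. JUNO and KamLAND have $w>\pi$, so for constant NSI at these experiments we obtain only upper bounds.

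Finally, Eq.~\eqref{inv} can be read in reverse. If a deviation of EOF or concurrence from its SO value is due to propagation NSI, it sets a lower limit on $\Theta$, whatever the flavor structure of the couplings. All our bounds concern the size of the shifts at fixed SO parameters. Their statistical significance depends on how well the probabilities are measured.

\section{Conclusion}\label{sec5}

We have obtained the exact largest NSI shifts of the tripartite EOF, concurrence and negativity in three-flavor oscillations. They cover complex couplings, arbitrary density profiles and all orders in the NSI. EOF and concurrence respond at most linearly in the integrated strength, with optimal slopes $2.228$ and $2$. Negativity follows a cube-root law, attained when one flavor is absent and the other two are equally populated. Accelerator beams come close to this configuration at suitable energies. For constant NSI and fixed oscillation parameters with $w+\Theta<\pi$, the reachable compositions lie between two explicit discs. Bounds with slightly larger constants hold for energy-averaged mixed states.

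\end{document}
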